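\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\title{Gauss quadrature on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any measure $\mu$ on a line, Gauss quadrature computes the $L^2(\mu)$-norm of a polynomial of degree less than $n$ from $n$ samples. We prove that this can be done, up to a constant depending only on the curve, for every measure on a polygon, on a convex curve, or on a piecewise $C^{1+\varepsilon}$ arc or Jordan curve without cusps. This settles the existence problem for $L^2$ Marcinkiewicz--Zygmund families without oversampling on such curves, and it extends the Erd\H{o}s--Tur\'an mean convergence theorem to them. The nodes come from a fixed point argument that brings the norm identities of de Branges and Clark into play. We also locate the critical smoothness: the conclusion holds for all curves whose tangent has modulus of continuity $O(\log^{-\alpha}(1/t))$ if and only if $\alpha>1/2$.
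\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a rectifiable Jordan arc or closed Jordan curve in $\C$, and let $\Pol_n$ be the space of polynomials of degree less than $n$. We call $\Gamma$ \emph{Gaussian} if there is a constant $C$ with the following property. For each $n$ and each finite positive measure $\mu$ on $\Gamma$ with at least $n$ points in its support, one can find distinct nodes $z_1,\dots,z_n\in\Gamma$ and positive weights $w_1,\dots,w_n$ such that
\begin{equation}\label{mz}
\frac1C\int_\Gamma|p|^2\,d\mu\le\sum_{j=1}^n w_j|p(z_j)|^2\le C\int_\Gamma|p|^2\,d\mu
\end{equation}
for all $p\in\Pol_n$. This is a Marcinkiewicz--Zygmund inequality with the least possible number of nodes. Our aim is to show that piecewise smooth curves are Gaussian and to find out how much smoothness this takes.

The name refers to the quadrature formulas of Gauss and Szeg\H{o} (see \cite{JNT89} for the latter), which give the following.

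\begin{known}
If $\Gamma$ is a segment or a circle, then \eqref{mz} can be achieved with $C=1$.
\end{known}

This identity lies behind the theorem of Erd\H{o}s and Tur\'an \cite{ET37}, by which every measure $\mu$ on a segment has nodes at which Lagrange interpolation converges in $L^2(\mu)$ for all continuous functions. See \cite{BB23} for the circle.

On other curves, earlier work has concentrated on arc length and on the Fej\'er points, which are the images of roots of unity under the exterior conformal map. Inequality \eqref{mz} and its $L^p$ analogues for arc length are due to Al'per and Kalinogorskaya \cite{AK69} for closed $C^{2+\varepsilon}$ curves, to Zhong \cite{Zh94} for such curves with corners, and to Zhong and Zhu \cite{ZZ95} for smooth arcs. The method breaks down already for an arc made of two segments. For this arc, Chui and Zhong characterized the good nodes by a Muckenhoupt condition \cite{CZ21} and proved that the Fej\'er points fail \cite{CZ23}, which left open whether any good nodes exist. For arbitrary measures, the theorem of Batson, Spielman and Srivastava \cite{BSS12} gives \eqref{mz} with $\lceil(1+\varepsilon)n\rceil$ nodes, but its constant blows up as $\varepsilon\to0$, and the general estimates for exactly $n$ nodes lose a power of $n$; see \cite{CDKU26}. As far as we know, no curve outside a line or a circle has been shown to be Gaussian.

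We prove in Theorem 1 that a chord-arc curve is Gaussian if its unit tangent is the sum of a function of bounded variation and a function with modulus of continuity $O(\log^{-\alpha}(1/t))$, $\alpha>1/2$. Theorem 2 shows that this is false for $\alpha=1/2$. Three subjects enter the proofs.

\medskip
\noindent 1) \emph{Norm identities.} By a theorem of de Branges \cite[Theorem 22]{dB68} and Clark \cite{Cl72}, two interlacing sets on a line or a circle give rise to a unitary weighted Cauchy matrix. Belov, Mengestie and Seip \cite{BMS10} showed that such a matrix can be unitary only when the points lie on a line or a circle. We therefore use the identity on the circle that parametrizes $\Gamma$. The measure to which it should be applied depends on the unknown nodes, and so the nodes will be a fixed point. We also use a device of Ortega-Cerd\`a and Seip \cite[Section 3]{OS02} for deriving norm equivalences from such identities: the given space is embedded in a larger one for which the support of the measure is a complete interpolating set.

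Section 2 contains the identity and the geometric facts that we need. The main theorem and its consequences are in Section 3.

\medskip
\noindent 2) \emph{Two weight inequalities.} To return from the circle to $\Gamma$, we must replace the Hilbert kernel by the Cauchy kernel in an inequality with two measures that have no regularity at all. Two weight inequalities on $C^{1+\varepsilon}$ curves were characterized by testing conditions in \cite{SSU15}. Since our curves may have corners and need not be Dini smooth, we give a direct argument in Section 4. It combines the antisymmetry of the kernel with Pinsker's inequality for relative entropy.

\medskip
\noindent 3) \emph{The Cauchy transform of the Cantor measure.} Its zeros were used by Lacey, Sawyer and Uriarte-Tuero \cite{LSU12} in an example for the Hilbert transform. Withanachchi \cite{Wi26} has studied the orthogonal simple fractions with poles at such zeros, and has found that a square Dini condition is sharp for transporting this particular system to a curve. In Section 5 we use the same fractions, together with a counting argument, to rule out \emph{every} choice of nodes on certain $C^1$ arcs.

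\section{Preliminaries on norm identities and curves}

We write $f\lesssim g$ when $f/g$ is bounded by a constant depending at most on the curve, and $f\simeq g$ when also $g\lesssim f$. Put $s(t)=2\sin(t/2)$, so that $|s(t-x)|=|e^{it}-e^{ix}|$. Given points $t_1,\dots,t_N$ that are distinct modulo $2\pi$ and positive numbers $\nu_k$, set
\[
S(x)=\frac12\sum_{k=1}^N\nu_k\cot\frac{t_k-x}{2}.
\]
Then
\begin{equation}\label{cot}
S(x)-S(y)=s(x-y)\sum_k\frac{\nu_k}{s(t_k-x)s(t_k-y)},\qquad
S'(x)=\sum_k\frac{\nu_k}{s(t_k-x)^2}.
\end{equation}
The finite-dimensional case of the de Branges--Clark theorem reads as follows.

\begin{known}
For real $c$, the equation $S=c$ has exactly $N$ solutions $y_1,\dots,y_N$ modulo $2\pi$, and they interlace with the $t_k$. With $\sigma_j=1/S'(y_j)$, the matrix $\bigl(\sqrt{\nu_k\sigma_j}/s(t_k-y_j)\bigr)$ is orthogonal. Moreover, there is a $\kappa>0$ such that
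\begin{equation}\label{prod}
\nu_k=\kappa\,\frac{\prod_j|s(t_k-y_j)|}{\prod_{j\ne k}|s(t_k-t_j)|},\qquad
\frac1{\sigma_j}=\kappa\,\frac{\prod_{k\ne j}|s(y_j-y_k)|}{\prod_k|s(y_j-t_k)|}.
\end{equation}
\end{known}

Indeed, $S$ increases from $-\infty$ to $\infty$ between consecutive poles, and the orthogonality is \eqref{cot}. Since $S-c$ is a rational function of $e^{ix}$ of degree $N$, we have $|S(x)-c|=\kappa\prod_j|s(x-y_j)/s(x-t_j)|$, which gives \eqref{prod}.

We also record Pinsker's inequality \cite[Lemma 11.6.1]{CT06}.

\begin{known}
If $P$ and $Q$ are probability vectors, then $\sum_iP_i\log(P_i/Q_i)\ge\frac12\|P-Q\|_1^2$.
\end{known}

Let $\gamma$ be the arc length parametrization of $\Gamma$. Recall that $\Gamma$ is \emph{chord-arc} if any two of its points are joined by a subarc of length at most a constant times their distance. We say that a chord-arc curve is \emph{admissible} if $\gamma'=b+h$ almost everywhere, where $b$ is right continuous and of bounded variation, and $|h(t)-h(x)|\le\omega(|t-x|)$ for a nondecreasing function $\omega$ with
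\begin{equation}\label{omega}
\sum_{m=1}^\infty\sqrt{m2^m}\;\omega\bigl(2^{-2^m}\bigr)<\infty.
\end{equation}
For a closed curve, $b$ and $h$ are understood to be periodic. For an arc, we continue them to $\R$ by constants. Condition \eqref{omega} holds if $\omega$ satisfies Dini's condition, and also if $\omega(t)=O(\log^{-\alpha}(1/t))$ with $\alpha>1/2$. It implies $\sum_m2^m\omega(2^{-2^m})^2<\infty$, that is,
\begin{equation}\label{sq}
\int_0^1\omega(t)^2\,\frac{dt}{t}<\infty.
\end{equation}
Polygonal arcs, polygons, convex curves and piecewise Dini smooth curves without cusps are all admissible.

After a dilation, we may assume that $\gamma$ is defined on $[0,\ell]$, with $\ell=2\pi$ for a closed curve and $\ell=\pi$ for an arc. For $t\ne x$ put
\[
D(t,x)=\frac{\gamma(t)-\gamma(x)}{t-x},\qquad
\rho(t,x)=\left|\frac{\gamma(t)-\gamma(x)}{s(t-x)}\right|,
\]
and let $\rho=1$ when $t=x$ modulo $2\pi$. The chord-arc condition says that $\rho\simeq1$.

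\begin{lemma}\label{bv}
If $\Gamma$ is admissible, then for each $t$ the function $\log\rho(t,\cdot)$ is continuous on $[0,\ell]$ and has total variation $\lesssim1$.
\end{lemma}

\begin{proof}
Since $\rho\simeq1$ and $u/s(u)$ is smooth on $[-\pi,\pi]$, it suffices to consider $\phi(x)=|D(t,x)|^2$ for $|x-t|\le\pi$. By symmetry we take $x>t$. The one-sided limits of $b+h$ have modulus $1$, so $\phi(t+)=1$. Using $|\gamma'|=1$, we get $\phi\le1$ and
\[
\phi'(x)=\frac{1-\phi(x)-|\gamma'(x)-D(t,x)|^2}{x-t}
\]
almost everywhere. The variation of $\phi$ is at most twice the integral of the negative part of $\phi'$, and hence at most
\[
2\int|\gamma'(x)-D(t,x)|^2\,\frac{dx}{x-t}.
\]
Now
\[
|\gamma'(x)-D(t,x)|\le\int_{(t,x]}\frac{r-t}{x-t}\,|db|(r)+\omega(x-t).
\]
As $\int_r^\infty(r-t)^2(x-t)^{-3}dx=1/2$, the result follows from Minkowski's inequality and \eqref{sq}.
\end{proof}

\section{Main theorem}

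\begin{theorem}
Every admissible curve is Gaussian.
\end{theorem}

The proof uses one estimate which we postpone to Section 4.

\begin{lemma}\label{cauchy}
Let $\Gamma$ be admissible, and suppose that the points $t_k$ and $y_j$ of Theorem B lie in $[0,\ell]$. Then the matrix
\[
T=\left(\frac{\sqrt{\nu_k\sigma_j}}{\gamma(t_k)-\gamma(y_j)}\right)_{k,j=1}^N
\]
has operator norm $\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Theorem 1]
The case $n=1$ is trivial, so let $n\ge2$. The form $\int|p|^2d\mu$ is positive definite on the finite-dimensional space $\Pol_n$. By weak-star approximation we may therefore assume, at the cost of a factor $2$ in \eqref{mz}, that
\[
\mu=\sum_{k=1}^N\mu_k\delta_{\zeta_k},\qquad\zeta_k=\gamma(t_k),\qquad 0<t_1<\dots<t_N<\ell,
\]
where $N>n$ and all $\mu_k>0$.

We begin by choosing the nodes. The function $X(t)=-\cot(t/2)$ maps $(0,2\pi)$ increasingly onto $\R$, and
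\begin{equation}\label{cayley}
s(t-x)=\tfrac12s(t)s(x)\bigl(X(t)-X(x)\bigr).
\end{equation}
Let $\Delta$ be the simplex $t_1\le x_1\le\dots\le x_{n-1}\le t_N$, and put $x_0=0$. Given a point of $\Delta$, place the mass
\[
m_k=\mu_k\,s(t_k)^{2n-2}\prod_{j=0}^{n-1}\rho(t_k,x_j)^2
\]
at $X(t_k)$, and let $q$ be the monic orthogonal polynomial of degree $n-1$ for the resulting measure on $\R$. Its zeros are simple and lie between $X(t_1)$ and $X(t_N)$. Their preimages under $X$, in increasing order, form a new point of $\Delta$. The masses $m_k$ are positive and, by Lemma \ref{bv}, continuous on $\Delta$. Thus we have a continuous map of $\Delta$ into itself, and by Brouwer's theorem it has a fixed point. From now on $x_1<\dots<x_{n-1}$ is this fixed point. Our nodes will be the zeros of
\[
G(z)=\prod_{j=0}^{n-1}\bigl(z-\gamma(x_j)\bigr).
\]

Set $\nu_k=\mu_k|G(\zeta_k)|^2$. By \eqref{cayley}, $\nu_k$ equals $m_ks(t_k)^2q(X(t_k))^2$ times a factor independent of $k$. Discard the indices $k$ for which $\zeta_k$ is a node, that is, those for which $\nu_k=0$. For $1\le j\le n-1$, another application of \eqref{cayley} gives
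\[
\sum_k\frac{\nu_k}{s(t_k-x_j)s(t_k)}
=\text{const}\cdot\sum_km_k\,q(X(t_k))\,\frac{q(X(t_k))}{X(t_k)-X(x_j)}=0.
\]
The last sum vanishes because $q$ is orthogonal to polynomials of lower degree, and the discarded atoms, being zeros of $q$, do not contribute to this inner product. Renumber the remaining atoms, denote their number again by $N$, and form the function $S$. By \eqref{cot}, we have shown that $S(x_j)=S(0)$ for all $j$.

Now apply Theorem B with $c=S(0)$. We obtain points
\[
0=y_1<t_1<y_2<\dots<y_N<t_N<\ell,
\]
and $x_0,\dots,x_{n-1}$ are among the $y_j$. Put $z_j=\gamma(y_j)$. The map $p\mapsto p/G$ embeds $\Pol_n$ in the space of all functions
\[
R(z)=\sum_{j=1}^N\frac{c_j}{z-z_j},
\]
and we claim that on this larger space
\begin{equation}\label{big}
\sum_k\nu_k|R(\zeta_k)|^2\simeq\sum_j\frac{|c_j|^2}{\sigma_j}.
\end{equation}

The inequality $\lesssim$ is Lemma \ref{cauchy}. For the opposite one, let
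\[
F(z)=\kappa\prod_{j=1}^N\frac{z-z_j}{z-\zeta_j},
\]
and let $a_k$ be the residue of $F$ at $\zeta_k$. Comparison with \eqref{prod} shows that
\[
\frac{|a_k|}{\nu_k}=\prod_j\frac{\rho(t_k,y_j)}{\rho(t_k,t_j)},\qquad
\sigma_j|F'(z_j)|=\prod_k\frac{\rho(y_j,y_k)}{\rho(y_j,t_k)}.
\]
The intervals $[y_j,t_j]$ are disjoint, so both products are $\simeq1$ by Lemma \ref{bv}. The function $FR$ vanishes at infinity, and its only singularities are simple poles at the $\zeta_k$. Hence $F(z)R(z)=\sum_ka_kR(\zeta_k)/(z-\zeta_k)$. Evaluating at $z_j$, we find that
\[
\sigma_jF'(z_j)\,\frac{c_j}{\sqrt{\sigma_j}}=-\sum_kT_{kj}\,\frac{a_k}{\nu_k}\,\sqrt{\nu_k}\,R(\zeta_k).
\]
Lemma \ref{cauchy}, now for the transpose of $T$, completes the proof of \eqref{big}.

Finally take $R=p/G$. Then $c_j=p(z_j)/G'(z_j)$ if $z_j$ is a node, and $c_j=0$ otherwise. The left-hand side of \eqref{big} is the integral of $|p|^2d\mu$ over the complement of the set of nodes. So \eqref{mz} holds when each of the $n$ nodes $z_j$ is given the weight
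\[
w_j=\mu(\{z_j\})+\frac1{\sigma_j|G'(z_j)|^2}.\qedhere
\]
\end{proof}

The weights are determined by the nodes up to the factor $C$. Indeed, let
\[
\lambda_n(z)=\min\Bigl\{\int|p|^2d\mu:\ p\in\Pol_n,\ p(z)=1\Bigr\}
\]
be the Christoffel function. Applying \eqref{mz} to the extremal polynomial and to the Lagrange polynomial at $z_j$, we get $1/C\le w_j/\lambda_n(z_j)\le C$. For arc length on a chord-arc curve, $\lambda_n(z)$ is comparable to the distance from $z$ to the level curve $|\Phi|=1+1/n$ of the exterior conformal map $\Phi$; see \cite{Va13}. These distances are the weights used in \cite{CZ21,CZ23}. Thus the Marcinkiewicz--Zygmund families studied there do exist for the exponent $2$, on the arc made of two segments and on every other admissible arc.

Since the measure in Theorem 1 is arbitrary, we may replace it by $|Q|^{-2}\mu$, where $Q$ is any polynomial without zeros on $\Gamma$. The theorem therefore holds, with the same constant, for the spaces $\Pol_n/Q$ of rational functions, no matter how the poles cluster near $\Gamma$.

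Next we obtain the Erd\H{o}s--Tur\'an theorem for curves. Let $\mu$ have infinite support, and let $L_nf\in\Pol_n$ interpolate $f$ at the nodes of Theorem 1.

\begin{corollary}
If $\Gamma$ is admissible and $f\in C(\Gamma)$, then
\[
\|f-L_nf\|_{L^2(\mu)}\le(1+C)\,\mu(\Gamma)^{1/2}\min_{p\in\Pol_n}\max_\Gamma|f-p|.
\]
In particular, $L_nf\to f$ in $L^2(\mu)$ for every continuous $f$ if $\Gamma$ is an arc, and for every $f$ that extends continuously to an analytic function inside $\Gamma$ if $\Gamma$ is closed.
\end{corollary}

\begin{proof}
Taking $p=1$ in \eqref{mz} gives $\sum_jw_j\le C\mu(\Gamma)$. Hence $\|L_ng\|^2_{L^2(\mu)}\le C^2\mu(\Gamma)\max|g|^2$ for continuous $g$, and we apply this to $g=f-p$. The convergence follows from Mergelyan's theorem.
\end{proof}

\section{The Cauchy kernel and Pinsker's inequality}

In this section, $\nu$ and $\sigma$ are finitely supported positive measures on $\R$ with disjoint supports. For a kernel $K$ we write
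\[
K(f,g)=\iint K(t,x)f(t)g(x)\,d\nu(t)\,d\sigma(x),
\]
and $\|K\|$ is the norm of this form on $L^2(\nu)\times L^2(\sigma)$. A kernel that involves $L$ scales can be estimated one scale at a time, at the cost of a factor $L$. The following lemma says that antisymmetry reduces the cost to about $\sqrt L$.

\begin{lemma}\label{anti}
Suppose that
\begin{equation}\label{a2}
\nu(I)\sigma(I)\le4|I|^2
\end{equation}
for all intervals $I$. Let $L\ge2$ be an integer, and let $K\in C^1(\R^2)$ vanish unless $2^{-L}\le|t-x|\le16$. If
\[
K(t,x)=-K(x,t),\qquad|K(t,x)|\le\frac1{|t-x|},\qquad|\nabla K(t,x)|\le\frac1{|t-x|^2},
\]
then $\|K\|\lesssim\sqrt{L\log L}$.
\end{lemma}

\begin{proof}
We first localize by averaging over dyadic grids, as in \cite{NTV03}. Choose a smooth $\psi$ supported in $[1/8,1/2]$ with $\sum_{k\in\Z}\psi(2^kr)=1$ for $r>0$. For an interval $I$ set
\[
K_I(t,x)=K(t,x)\,\frac{\psi(|t-x|/|I|)}{1-|t-x|/|I|}\quad\text{on }I\times I,
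\]
and $K_I=0$ elsewhere. Only the dyadic lengths $2^{1-L}\le|I|\le128$ will matter. Translate the dyadic grid by a number chosen uniformly from $[0,128)$. Two points $t,x$ with $|t-x|<\lambda$ fall in the same grid interval of length $\lambda\le128$ with probability $1-|t-x|/\lambda$. Hence $K$ is the mean of $\sum_IK_I$, and we may work with one fixed grid.

Let $E_jK_I$ be obtained by cutting $I\times I$ into $4^j$ equal squares and averaging $K_I$ over each of them with respect to Lebesgue measure. By antisymmetry, $E_0K_I=0$. Since $|\nabla K_I|\lesssim|I|^{-2}$ on $I\times I$, we have $K_I=\sum_{j\ge1}(E_j-E_{j-1})K_I$, where the $j$th term is antisymmetric and is $O(2^{-j}/|I|)$.

Fix $j$, and call the dyadic subintervals $I'\subset I$ of length $2^{-j}|I|$ the \emph{children} of $I$. Sort the grid intervals of the relevant lengths into at most $j$ classes according to $\log_2|I|$ modulo $j$. Each class $\mathcal T$ consists of at most $L+7$ successive generations. Since $\sum_jj2^{-j}<\infty$, it is enough to prove that
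\begin{equation}\label{tree}
\sum_{I\in\mathcal T}|k_I(f,g)|\lesssim\sqrt{L\log L}
\end{equation}
uniformly in $j$. Here $f$ and $g$ are real and have norm $1$, and $k_I$ is any antisymmetric kernel on $I\times I$ that is constant on products of children and satisfies $|k_I|\le1/|I|$.

Let $f_I$ be the $\nu$-mean of $f$ over $I$, and let $g_I$ be the $\sigma$-mean of $g$. Means over null sets are $0$. Put
\[
u_I=f_I^2\nu(I),\qquad v_I=g_I^2\sigma(I),
\]
and, summing over the children of $I$,
\[
U_I=\sum_{I'}u_{I'}=u_I+d_I^2,\qquad V_I=\sum_{I'}v_{I'}=v_I+e_I^2.
\]
Thus $d_I$ and $e_I$ are the norms of the martingale differences of $f$ and $g$ on $I$, and
\begin{equation}\label{mart}
\sum_{I\in\mathcal T}(d_I^2+e_I^2)\le2,\qquad\sum_{I\in\mathcal T}(U_I+V_I)\lesssim L.
\end{equation}
Introduce the entropy
\[
H(u,v)=u\log\frac{u+v}u+v\log\frac{u+v}v,
\]
with $H=0$ when $uv=0$, and set $\delta_I=H(U_I,V_I)-\sum_{I'}H(u_{I'},v_{I'})$. We will show that $\delta_I\ge0$ and
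\begin{equation}\label{local}
|k_I(f,g)|\lesssim\sqrt{U_I+V_I}\,\bigl(d_I+e_I+\sqrt{\delta_I}\bigr).
\end{equation}

Drop the index $I$ from $u,v,U,V,d,e$. If $UV=0$, then $k_I(f,g)=\delta_I=0$, so assume $UV>0$. By \eqref{a2}, $\|k_I\|\le2$. Since $k_I$ sees only the means over children, it follows that
\[
|k_I(f,g)-f_Ig_Ik_I(1,1)|\le2\bigl(d\sqrt V+e\sqrt U\bigr).
\]
Consider the following probability vectors, indexed by the children of $I$:
\[
\bar\nu=\Bigl(\frac{\nu(I')}{\nu(I)}\Bigr),\quad
\bar\sigma=\Bigl(\frac{\sigma(I')}{\sigma(I)}\Bigr),\quad
P=\Bigl(\frac{u_{I'}}U\Bigr),\quad Q=\Bigl(\frac{v_{I'}}V\Bigr).
\]
By antisymmetry, $k_I$ has integral $0$ against $\bar\sigma\times\bar\sigma$. Therefore
\[
|f_Ig_Ik_I(1,1)|\le|f_Ig_I|\frac{\nu(I)\sigma(I)}{|I|}\|\bar\nu-\bar\sigma\|_1\le2\sqrt{UV}\,\|\bar\nu-\bar\sigma\|_1.
\]
Real unit vectors $\xi,\eta$ satisfy
\[
\sum_i|\xi_i^2-\eta_i^2|\le\|\xi-\eta\|\,\|\xi+\eta\|=2\sqrt{1-\langle\xi,\eta\rangle^2}.
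\]
For $\xi=(f_{I'}\sqrt{\nu(I')/U})$ and $\eta=(\sqrt{\nu(I')/\nu(I)})$ we have $\langle\xi,\eta\rangle^2=u/U$, and so $\|P-\bar\nu\|_1\le2d/\sqrt U$. Likewise $\|Q-\bar\sigma\|_1\le2e/\sqrt V$. Finally, with $W=(UP+VQ)/(U+V)$, direct computation and Theorem C give
\[
\delta_I=U\sum_{I'}P_{I'}\log\frac{P_{I'}}{W_{I'}}+V\sum_{I'}Q_{I'}\log\frac{Q_{I'}}{W_{I'}}
\ge\frac{UV}{2(U+V)}\|P-Q\|_1^2.
\]
Together, these estimates prove \eqref{local}.

It remains to add up the $\delta_I$. In each variable, $H$ is increasing and concave and vanishes at $0$, so it is subadditive in each variable. From $\log(1+y)\le\log L+y/L$ we get $H(r,w)\le r(1+\log L)+w/L$. Consequently,
\[
H(U,V)-H(u,v)\le H(d^2,V)+H(U,e^2)\le(d^2+e^2)(1+\log L)+\frac{U+V}L.
\]
The sum over $\mathcal T$ of $H(u_I,v_I)-\sum_{I'}H(u_{I'},v_{I'})$ telescopes. It is at most $2\log2$, because $0\le H(u,v)\le(u+v)\log2$. In view of \eqref{mart}, we conclude that $\sum_{I\in\mathcal T}\delta_I\lesssim\log L$. Now \eqref{tree} follows from \eqref{mart}, \eqref{local} and the Cauchy--Schwarz inequality.
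\end{proof}

\begin{proof}[Proof of Lemma \ref{cauchy}]
We use two simple rules. First, $|K|\le K'$ implies $\|K\|\le\|K'\|$. Second, if $\phi(u)=\int e^{iu\xi}\widehat\phi(\xi)\,d\xi$, then $\|\phi(t-x)K\|\le\|\widehat\phi\|_1\|K\|$.

If $\Gamma$ is closed, cut it into three arcs of equal length. Each of the nine corresponding blocks of $T$ involves at most two of these arcs. So in all cases we may restrict the measures $\nu=\sum\nu_k\delta_{t_k}$ and $\sigma=\sum\sigma_j\delta_{y_j}$ to a parameter interval of length at most $4\pi/3$. On this interval $|D|\simeq1$. Theorem B gives $\|1/s(t-x)\|\le1$, and the second rule, with $\phi$ a smooth cutoff of $s(u)/u$, gives $\|1/(t-x)\|\lesssim1$. After multiplying $\nu$ by an absolute constant, we may assume that $\|1/(t-x)\|\le1$.

For each $r\in\R$, the blocks $x<r\le t$ and $t<r\le x$ have no rows or columns in common, and $t-x$ has constant sign on each of them. With $J(t,x)=(\min(t,x),\max(t,x)]$, this means that
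\begin{equation}\label{hardy}
\left\|\frac{\mathbf 1_{r\in J(t,x)}}{|t-x|}\right\|\le1.
\end{equation}
Given an interval $I$ with $\nu(I)\sigma(I)>0$, choose medians of $\nu|_I$ and $\sigma|_I$ in the respective supports. They are distinct, and we take $r$ between them. Testing \eqref{hardy} on the indicators of the two parts of $I$ on either side of $r$, we obtain \eqref{a2}. Covering a strip by squares then gives
\begin{equation}\label{strip}
\bigl\|\delta^{-1}\mathbf 1_{|t-x|\le\delta}\bigr\|\lesssim1,\qquad\delta>0.
\end{equation}
Put $\beta(t,x)=|db|(J(t,x))$. Integrating \eqref{hardy} against $|db|$, and summing \eqref{strip} over dyadic $\delta$ with the help of \eqref{sq}, we arrive at
\begin{equation}\label{error}
\left\|\frac{\beta(t,x)+\omega(|t-x|)^2}{|t-x|}\right\|\lesssim1.
\end{equation}

Now write
\[
\frac1{\gamma(t)-\gamma(x)}=\frac{\overline{D(t,x)}}{t-x}+\frac{1-|D(t,x)|^2}{D(t,x)(t-x)}.
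\]
Because $|\gamma'|=1$, the number $1-|D|^2$ is the variance of $\gamma'$ on $J(t,x)$. It is therefore $\lesssim\beta+\omega(|t-x|)^2$, and the second term is controlled by \eqref{error}. For the first term, let $D_g(t,x)$ denote the mean of a function $g$ over $J(t,x)$, so that $D=D_b+D_h$. Since $b$ is bounded and $|D_b(t,x)-b(t)|\le\beta(t,x)$, we have $\|D_b/(t-x)\|\lesssim1$.

To deal with $D_h$, we show that if $g$ is smooth, $|g|\le1$ and $|g'|\le2^L$ with $L\ge2$ an integer, then
\begin{equation}\label{block}
\|D_g/(t-x)\|\lesssim\sqrt{L\log L}.
\end{equation}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On our parameter interval,
\[
\frac{D_g}{t-x}=\chi(2^L(t-x))\,\frac{g(t)+(D_g-g(t))}{t-x}
+D_g\,\frac{\chi((t-x)/8)-\chi(2^L(t-x))}{t-x}.
\]
The first term has norm $\lesssim1$ by the second rule and \eqref{strip}, since $|D_g-g(t)|\le2^L|t-x|$. The function $D_g$ is symmetric, $|D_g|\le1$ and $|\nabla D_g|\lesssim1/|t-x|$. Hence Lemma \ref{anti} applies to a constant multiple of the second term, and \eqref{block} follows.

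Let $h_m$ be a standard mollification of $h$ at the scale $2^{-2^m}$. Then $h_m\to h$ uniformly, and $h_{m+1}-h_m$ is $O(\omega(2^{-2^m}))$ times a function $g$ as above with $L=2^{m+1}$. Also, $h_1$ is a bounded multiple of such a function with $L=2$. By \eqref{block} and \eqref{omega}, $\|D_h/(t-x)\|\lesssim1$.
\end{proof}

\section{Critical smoothness and the Cantor set}

We now show that the square Dini condition \eqref{sq} cannot be dispensed with.

\begin{theorem}
Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)^2\,dt/t=\infty$. Then there is a $C^1$ arc that is not Gaussian and whose unit tangent has modulus of continuity $O(\omega)$.
\end{theorem}

Since a curve with a continuous unit tangent is chord-arc, Theorems 1 and 2 have the following consequence.

\begin{corollary}
Let $\alpha>0$. All curves whose unit tangent has modulus of continuity $O(\log^{-\alpha}(1/t))$ are Gaussian if and only if $\alpha>1/2$.
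\end{corollary}

\begin{proof}[Proof of Theorem 2]
We may assume that $\omega(1)=1$. Let $E\subset[0,1]$ be the ternary Cantor set. Its construction involves $2^k$ closed intervals $I$ of \emph{generation} $k$. They have length $3^{-k}$ and are at least $3^{-k}$ apart. Set $A=0$ on $E$, and on the middle third $(a_I,a_I+|I|/3)$ of each $I$ set
\[
A(x)=|I|\,\omega(|I|)\sin^2\bigl(3\pi(x-a_I)/|I|\bigr).
\]
On this gap, $|A'|\lesssim\omega(|I|)$ and $|A''|\lesssim\omega(|I|)/|I|$, and $A$ and $A'$ vanish at its endpoints. As $\omega(t)/t$ is nonincreasing, $A$ is $C^1$ and $A'$ has modulus of continuity $O(\omega)$. Let $\Gamma=\{x+iA(x):0\le x\le1\}$. Note that $E\subset\Gamma$.

Let $\nu$ be the Cantor measure and $d=\log2/\log3$. A disc of radius $r\le1$ centered on $E$ has measure $\simeq r^d$, and therefore
\begin{equation}\label{tail}
\int_{|t-z|\ge r}\frac{d\nu(t)}{|t-z|^m}\lesssim r^{d-m},\qquad m=1,2,\quad z\in\C.
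\end{equation}
The function $\int d\nu(t)/(t-x)$ increases from $-\infty$ to $\infty$ on the middle third of $I$, so it has one zero $x_I$ there. If $x$ is at distance $r\le|I|/6$ from one end of this gap, then the mass on that side contributes $\gtrsim r^{d-1}$ in absolute value, whereas the mass on the other side contributes $\lesssim|I|^{d-1}$. It follows that
\begin{equation}\label{far}
\dist(x_I,E)\simeq|I|,\qquad\dist(x_I,\Gamma)\simeq A(x_I)\simeq|I|\,\omega(|I|).
\end{equation}
Let $e_I$ be the function $1/(z-x_I)$, normalized in $L^2(\nu)$. By partial fractions, the $e_I$ are orthonormal. If $I$ has generation $i$, then \eqref{tail} and \eqref{far} give
\[
|e_I(z)|^2\simeq\frac{2^i\,9^{-i}}{|z-x_I|^2}.
\]

We need two bounds for the sum of $|e_I(z)|^2$ over a family of intervals of one generation $i$. If $|z-x_I|\ge\eta3^{-i}$ throughout the family, where $0<\eta\le1$, then
\begin{equation}\label{coarse}
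\sum|e_I(z)|^2\lesssim2^i/\eta^2,
\end{equation}
because the points $x_I$ are real and $3^{-i}$-separated. If instead $\dist(z,E\cap I)\ge r\ge2\cdot3^{-i}$ throughout the family, then $|z-x_I|\ge|z-t|/2$ for $t\in E\cap I$. Since $\nu(I)=2^{-i}$, we get from \eqref{tail} that
\begin{equation}\label{fine}
\sum|e_I(z)|^2\lesssim(4/9)^i\,r^{d-2}.
\end{equation}

Suppose now that $\Gamma$ is Gaussian with constant $C$. The implicit constants below do not involve $C$ or the integers $M$ and $L$, which are to be chosen. Let $\mathcal F$ consist of all intervals of generations $0,2M,4M,\dots,2LM$. We apply \eqref{mz} with
\[
n=\#\mathcal F,\qquad\mu=|Q|^{-2}\nu,\qquad Q(z)=\prod_{I\in\mathcal F}(z-x_I).
\]
The polynomials $Qe_I$, $I\in\mathcal F$, form an orthonormal basis of $\Pol_n$ in $L^2(\mu)$. After absorbing $|Q(z_j)|^2$ into $w_j$, we see that the \emph{square} matrix
\[
T=\bigl(\sqrt{w_j}\,e_I(z_j)\bigr)_{1\le j\le n,\ I\in\mathcal F}
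\]
has all its singular values in $[C^{-1/2},C^{1/2}]$. The same is then true of $T^*$. In particular,
\begin{equation}\label{rows}
\sum_jw_j|e_I(z_j)|^2\le C\quad(I\in\mathcal F),\qquad
w_j\sum_{I\in\mathcal F}|e_I(z_j)|^2\ge\frac1C\quad(1\le j\le n).
\end{equation}

\smallskip
\emph{Many nodes stay away from $E$.} Let $k\in\{2M,4M,\dots,2LM\}$, let $R$ be an interval of generation $k-M$, and put
\[
Z_R=\{j:\dist(z_j,E\cap R)\le3^{-k}\}.
\]
For each $j\in Z_R$ we have $|e_I(z_j)|^2\gtrsim2^k$ for one of the $2^M$ intervals $I\subset R$ of generation $k$. So by \eqref{rows},
\[
\sum_{j\in Z_R}w_j\lesssim C\,2^{M-k}.
\]
An interval $I\in\mathcal F$ that is not contained in $R$ either has generation at most $k-2M$, or has generation at least $k$ and is disjoint from $R$. If $M$ is large and $j\in Z_R$, then by \eqref{far} we may apply \eqref{coarse} with $\eta\simeq1$ to intervals of the first kind. To those of the second kind we apply \eqref{fine} with $r=2\cdot3^{M-k-1}$. As $3^{2-d}=9/2$, the result is
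\[
\sum_{I\in\mathcal F,\ I\not\subset R}|e_I(z_j)|^2\lesssim2^{k-2M}+(4/9)^k(9/2)^{k-M}\lesssim2^{k-2M}.
\]
Thus the block of $T$ with rows in $Z_R$ and columns $I\not\subset R$ has squared Hilbert--Schmidt norm $\lesssim C2^{-M}$. Fix $M$, independently of $L$, so large that this squared norm is less than $1/C$. Then
\[
\#Z_R\le\#\{I\in\mathcal F:I\subset R\}.
\]
Otherwise some unit vector $\xi$ supported on $Z_R$ would be orthogonal to all columns with $I\subset R$, and we would have $\|T^*\xi\|^2<1/C$.

Summing over $R$, we see that the number of nodes within $3^{-k}$ of $E$ is at most the number of intervals in $\mathcal F$ of generation $k$ or more. There are $\#\mathcal F$ nodes in all, and so
\begin{equation}\label{count}
\#\{j:\dist(z_j,E)>3^{-k}\}\ge2^{k-2M}.
\end{equation}

\smallskip
\emph{These nodes carry too much weight.} Suppose $\dist(z_j,E)>3^{-k}$. Since $z_j\in\Gamma$, by \eqref{far} we may use \eqref{coarse} with $\eta\simeq\omega(3^{-k})$ for the generations $i\le k$. For $i>k$ we use \eqref{fine} with $r=3^{-k}$. This gives $\sum_I|e_I(z_j)|^2\lesssim2^k/\omega(3^{-k})^2$, and hence, by \eqref{rows},
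\[
2^{-k}\omega(3^{-k})^2\lesssim Cw_j.
\]
The left-hand side decreases geometrically in $k$. The same bound therefore holds for its sum over all $k\in\{2M,\dots,2LM\}$ with $3^{-k}<\dist(z_j,E)$. We add these inequalities over $j$ and use \eqref{count} to obtain
\[
4^{-M}\sum_{m=1}^L\omega(3^{-2Mm})^2\lesssim C\sum_jw_j\lesssim C^2.
\]
The last step is \eqref{rows} with $I=[0,1]$, since $|e_{[0,1]}|\gtrsim1$ on $\Gamma$. Letting $L\to\infty$, we contradict the divergence of $\int_0^1\omega(t)^2\,dt/t$.
\end{proof}

Our results do not decide the moduli that satisfy \eqref{sq} but not \eqref{omega}, nor the case of curves with cusps. In Theorem 2 it matters that the nodes lie on $\Gamma$, as they must if arbitrary functions on $\Gamma$ are to be interpolated. We do not know whether \eqref{mz} can be achieved on every chord-arc curve when the nodes are allowed to leave it.

\begin{thebibliography}{CDKU26}

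\bibitem[AK69]{AK69} S. Ya. Al'per and G. I. Kalinogorskaya, The convergence of Lagrange interpolation polynomials in the complex domain, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1969), no.~11, 13--23.

\bibitem[BSS12]{BSS12} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} \textbf{41} (2012), 1704--1721.

\bibitem[BB23]{BB23} G. Bello and M. Bello-Hern\'andez, Mean convergence of Lagrange interpolation, \emph{J. Approx. Theory} \textbf{291} (2023), 105912.

\bibitem[BMS10]{BMS10} Yu. Belov, T. Y. Mengestie and K. Seip, Unitary discrete Hilbert transforms, \emph{J. Anal. Math.} \textbf{112} (2010), 383--393.

\bibitem[dB68]{dB68} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem[CDKU26]{CDKU26} A. Chkifa, M. Dolbeault, D. Krieg and M. Ullrich, Constructive discretization and approximation in reproducing kernel Hilbert spaces, arXiv:2602.18719.

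\bibitem[CZ21]{CZ21} C. K. Chui and L. Zhong, On Marcinkiewicz--Zygmund inequalities and $A_p$-weights for $L$-shape arcs, arXiv:2209.04550.

\bibitem[CZ23]{CZ23} C. K. Chui and L. Zhong, Order of uniform approximation by polynomial interpolation in the complex plane and beyond, \emph{Indag. Math.} \textbf{34} (2023), 418--456.

\bibitem[Cl72]{Cl72} D. N. Clark, One dimensional perturbations of restricted shifts, \emph{J. Anal. Math.} \textbf{25} (1972), 169--191.

\bibitem[CT06]{CT06} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem[ET37]{ET37} P. Erd\H{o}s and P. Tur\'an, On interpolation. I, \emph{Ann. of Math.} \textbf{38} (1937), 142--155.

\bibitem[JNT89]{JNT89} W. B. Jones, O. Nj{\aa}stad and W. J. Thron, Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle, \emph{Bull. London Math. Soc.} \textbf{21} (1989), 113--152.

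\bibitem[LSU12]{LSU12} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, A two weight inequality for the Hilbert transform assuming an energy hypothesis, \emph{J. Funct. Anal.} \textbf{263} (2012), 305--363.

\bibitem[NTV03]{NTV03} F. Nazarov, S. Treil and A. Volberg, The $Tb$-theorem on non-homogeneous spaces, \emph{Acta Math.} \textbf{190} (2003), 151--239.

\bibitem[OS02]{OS02} J. Ortega-Cerd\`a and K. Seip, Fourier frames, \emph{Ann. of Math.} \textbf{155} (2002), 789--806.

\bibitem[SSU15]{SSU15} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, The two weight $T1$ theorem for fractional Riesz transforms when one measure is supported on a curve, arXiv:1505.07822.

\bibitem[Va13]{Va13} T. Varga, Christoffel functions for doubling measures on quasismooth curves and arcs, \emph{Acta Math. Hungar.} \textbf{141} (2013), 161--184.

\bibitem[Wi26]{Wi26} M. Withanachchi, Canonical Cauchy bases on Ahlfors regular sets, arXiv:2611.39266.

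\bibitem[Zh94]{Zh94} L. Zhong, Mean convergence of interpolation polynomials in a domain with corners, \emph{J. Approx. Theory} \textbf{77} (1994), 139--152.

\bibitem[ZZ95]{ZZ95} L. Zhong and L. Zhu, The Marcinkiewicz--Zygmund inequality on a smooth simple arc, \emph{J. Approx. Theory} \textbf{83} (1995), 65--83.

\end{thebibliography}

\end{document}
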